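\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\newcommand{\sm}{\wedge}
\newcommand{\x}{\times}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{String topology products in the middle fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Gruher and Salvatore that $E^{-TM}$ is a ring spectrum for every fiberwise monoid $E$ over a closed manifold $M$. The product is represented by a one-parameter family of explicit maps of Thom spaces. Using the two ends of this family, both bracketings of a triple product can be evaluated in the fiber of the middle factor, where they are equal. The unit laws follow from straight-line homotopies. The same formula handles fiberwise modules and fiberwise actions of the little $n$-cubes operad.
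\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed smooth manifold. Cohen and Jones \cite{cj} realized the loop product of Chas and Sullivan \cite{cs} by a ring structure on the Thom spectrum $LM^{-TM}$. Gruher and Salvatore \cite[Theorem 3]{gs} proved that $LM$ can be replaced by any fiberwise monoid $E\to M$. They also treated fiberwise modules, and fiberwise actions of little cubes \cite[Theorem 13]{gs}. We give a short proof of these results.

Two general methods are known. The one in \cite{gs} uses Pontrjagin-Thom collapse maps, lifted to fiber bundles and twisted by virtual bundles \cite{ck}. Associativity then depends on the naturality of these maps, and on identifying two different composites of collapses with the collapse onto the triple diagonal. The other method replaces $E^{-TM}$ by the spectrum of sections of the fiberwise suspension spectrum of $E$; see \cite[Section 1]{cj2}, and \cite{klein,crabb,abg} for related approaches. Sections multiply pointwise, and this method gives more coherence than \cite{gs} asserts. The work now lies in Poincar\'e duality for parametrized spectra \cite{ms}, and in showing that duality takes the pointwise product to the collapse product.

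Our proof of the ring axioms uses neither duality nor any comparison of tubular neighborhoods. To multiply points $a$ and $b$ of nearby fibers, one has to bring them into a single fiber. One can move $b$ to the fiber of $a$, or $a$ to the fiber of $b$, and sliding the meeting point shows that the two products are homotopic. In a triple product we choose at each step the version that leaves the middle factor in place. The two bracketings become $(a'b)c'$ and $a'(bc')$ with the \emph{same} $a'$ and $c'$, so they are equal. Nothing needs to be known about how moving points interacts with the multiplication, or with a second move.

The ingredients are old. The difference map on a Euclidean neighborhood is the classical duality map \cite{atiyah,dp}, and its multiplicative properties were studied by R.~Cohen \cite{cohen}. Points are moved by a regular lifting function in the sense of Hurewicz \cite{hur}. Explicit formulas for loop products appear in the work of Hingston and Wahl \cite{hw}, of Kenigsberg and Porcelli \cite{kp}, who use left and right versions, and of Moriya \cite{moriya}, who builds a non-unital $A_\infty$ model of $LM^{-TM}$. Our contribution is the reduction of associativity to the identity (\ref{assoc}) below, which we have not found in the literature.

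Section \ref{sec:fib} sets up the Thom space and the transport between fibers. Section \ref{sec:ring} proves the main theorem, including the identification of our product with that of \cite{gs}. Section \ref{sec:cubes} treats operads.

\section{Fiberwise Monoids and Transport}\label{sec:fib}

Spaces are compactly generated. The manifold $M$ need not be connected or orientable. We use the fact that a fiber bundle over a paracompact Hausdorff space has the homotopy lifting property for all spaces \cite[2.7.14]{spanier}.

\begin{defn}
A fiberwise monoid is a fiber bundle $p:E\to M$ with a map $m:E\x_ME\to E$ over $M$ and a section $s$, which make each fiber a monoid. A fiberwise module over it is a bundle $E'\to M$ with a map $E\x_ME'\to E'$ over $M$, which is a unital left action on each fiber. We write both operations as $a\cdot b$.
\end{defn}

Embed $M$ in the open unit ball of a complex vector space $V$, of real dimension $N>\dim M$, with normal bundle $\nu$. For small $\ep>0$ the set
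$$D=\{z\in V:\dist(z,M)\le\ep\}$$
lies in the open unit ball, and the nearest point map $r:D\to M$ identifies it with the disc bundle of $\nu$. Let $U$ be the interior of $D$, and put
$$\delta(z)=\max\bigl(0,\ \ep^2-\dist(z,M)^2\bigr)/2\ep .$$
This function is smooth and positive on $U$ and vanishes elsewhere. On $U$ it is at most $\ep-\dist(z,M)$, so
\begin{equation}\label{delta}
\delta(z)\le |z-y|\qquad\text{for all } z\in V,\ y\notin U .
\end{equation}

Let $X=r^*E$. This is a fiberwise monoid over $D$, whose unit section we still call $s$. We write $\bar a\in D$ for the image of $a\in X$. Put
$$T=X/\{a:\bar a\in\partial D\},\qquad S=V/\{w:|w|\ge1\}.$$
Then $S$ is an $N$-sphere and $T$ is the Thom space of $p^*\nu$. By definition,
$$E^{-TM}=\Sigma^{-N}\Sigma^\infty T.$$

\begin{lemma}\label{transport}
On the space of pairs $(a,z)\in X\x D$ such that the segment $[\bar a,z]$ lies in $D$, there is a continuous map $(a,z)\mapsto a|_z\in X$ such that $a|_z$ lies over $z$ and $a|_{\bar a}=a$.
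\end{lemma}

\begin{proof}
Let $h(a,z,t)\in D$, for $0\le t\le 2$, start at $\bar a$, travel toward $z$ at unit speed, and stop on arrival. Lift $h$ to a homotopy $H$ in $X$ with $H(a,z,0)=a$, and set $a|_z=H(a,z,|z-\bar a|)$.
\end{proof}

We will divide by $\delta$, which vanishes on $\partial D$. The next lemma shows that this is harmless.

\begin{lemma}\label{cont}
Let $f:Y\to T$ be continuous, and let $w$ be a continuous map to $S$ defined on the open set where $f\ne *$. Then $w\sm f$, extended by the base point, is a continuous map $Y\to S\sm T$.
\end{lemma}

\begin{proof}
Since $S$ is compact, every neighborhood of the base point of $S\sm T$ contains the image of $S\x G$ for some neighborhood $G$ of the base point of $T$.
\end{proof}

\section{Ring spectra}\label{sec:ring}

\begin{thm}[Gruher-Salvatore]\label{main}
Let $p:E\to M$ be a fiberwise monoid over a closed smooth manifold. Then $E^{-TM}$ is an associative ring spectrum with unit, whose product is the Pontrjagin-Thom collapse $\tau$ followed by the fiberwise multiplication,
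$$E^{-TM}\sm E^{-TM}\xrightarrow{\ \tau\ }(E\x_ME)^{-TM}\xrightarrow{\ m\ }E^{-TM}.$$
The map $p:E^{-TM}\to M^{-TM}$ is a map of ring spectra. If $E'$ is a fiberwise module over $E$, then $E'^{-TM}$ is a module over $E^{-TM}$.
\end{thm}

As in \cite{gs}, rings and modules are understood in the stable homotopy category. We define the product by a formula and check the axioms. The comparison with $m\circ\tau$ comes last.

For $a,b\in X$ and $t\in[0,1]$, let $z=(1-t)\bar a+t\bar b$ and set
\begin{equation}\label{mu}
\mu_t(a\sm b)=\frac{\bar b-\bar a}{\delta(z)}\sm\bigl(a|_z\cdot b|_z\bigr)\in S\sm T
\end{equation}
if $|\bar b-\bar a|<\delta(z)$. Otherwise let $\mu_t(a\sm b)$ be the base point.

\begin{lemma}\label{family}
The maps $\mu_t:T\sm T\to S\sm T$ are well defined and form a based homotopy.
\end{lemma}

\begin{proof}
The space of triples $(t,a,b)$ is the union of two closed sets. On the first, the segment $[\bar a,\bar b]$ contains a point $y\notin U$. Here $\delta(z)\le|z-y|\le|\bar b-\bar a|$ by (\ref{delta}), so $\mu_t$ is the base point. This set includes all triples with $\bar a$ or $\bar b$ in $\partial D$. On the second, $[\bar a,\bar b]\subset D$. Here $a|_z\cdot b|_z$ is defined, and (\ref{mu}) is continuous by Lemma \ref{cont} and gives the base point when $|\bar b-\bar a|\ge\delta(z)$.
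\end{proof}

\medskip
{\em Associativity.} At the two ends of the family one factor does not move:
$$\mu_0(a\sm b)=\frac{\bar b-\bar a}{\delta(\bar a)}\sm(a\cdot b|_{\bar a}),\qquad
\mu_1(a\sm b)=\frac{\bar b-\bar a}{\delta(\bar b)}\sm(a|_{\bar b}\cdot b).$$
Take $a\sm b\sm c\in T\sm T\sm T$ and put $z=\bar b$. First multiply $a$ and $b$ by $\mu_1$. The result lies over $z$, and we multiply it with $c$ by $\mu_0$. Alternatively, first multiply $b$ and $c$ by $\mu_0$. The result again lies over $z$, and we multiply $a$ with it by $\mu_1$. Up to the order of the two sphere coordinates, the outcomes are the two sides of
\begin{equation}\label{assoc}
\frac{z-\bar a}{\delta(z)}\sm\frac{\bar c-z}{\delta(z)}\sm\bigl((a|_z\cdot b)\cdot c|_z\bigr)
=\frac{z-\bar a}{\delta(z)}\sm\frac{\bar c-z}{\delta(z)}\sm\bigl(a|_z\cdot(b\cdot c|_z)\bigr).
\end{equation}
Both outcomes are the base point unless $\bar a$ and $\bar c$ are at distance less than $\delta(z)$ from $z$. The equality holds because the fiber over $z$ is a monoid.

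\medskip
{\em The unit.} Define $\eta:S\to T$ by $\eta(v)=s(v)$ for $v\in D$ and $\eta(v)=*$ for $v\notin U$. Then
$$\mu_0(a\sm\eta(v))=\frac{v-\bar a}{\delta(\bar a)}\sm\bigl(a\cdot s(v)|_{\bar a}\bigr).$$
Replace $s(v)$ in this formula by $s((1-t)v+t\bar a)$. As in Lemma \ref{family} this gives a based homotopy, and at $t=1$ the last coordinate is $a\cdot s(\bar a)=a$. Now let $t$ go from $1$ to $0$ in
\begin{equation}\label{unit}
\frac{v-t\bar a}{1-t+t\delta(\bar a)}\sm a .
\end{equation}
This is continuous by Lemma \ref{cont}. It is the base point for $|v|\ge1$, since (\ref{delta}) gives $\delta(\bar a)\le1-|\bar a|$, and hence $|v-t\bar a|\ge1-t+t\delta(\bar a)$. So $\mu_0(a\sm\eta(v))$ is homotopic to $v\sm a$. The same two homotopies, with the factors exchanged and the sphere coordinate negated, deform $\mu_1(\eta(v)\sm a)$ to $(-v)\sm a$.

\medskip
Since $N$ is even, the map $v\mapsto-v$ of $S$ and the interchange of two copies of $S$ have degree one. So they become identities in the stable homotopy category. Desuspending $\mu_0\simeq\mu_1$ and $\eta$ therefore makes $E^{-TM}$ an associative ring spectrum with unit.

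For $E=M$ the space $T$ is $D/\partial D$, and $p$ induces the map $a\mapsto\bar a$. This commutes strictly with $\eta$, and with $\mu_t$ because $a|_z\cdot b|_z$ lies over $z$. Thus $p$ is a map of ring spectra.

For a module $E'$, apply Lemma \ref{transport} to $r^*E'$ as well, and take the right-hand factor in (\ref{mu}) from $r^*E'$. The identity (\ref{assoc}) with $c\in r^*E'$, and the homotopy for $\mu_1(\eta(v)\sm a)$ with $a\in r^*E'$, are the two module axioms.

It remains to recognize the product.

\begin{prop}\label{pt}
The map $\mu_0$ represents $m\circ\tau$, and likewise for modules.
\end{prop}

\begin{proof}
We recall the definition of $\tau$, suspended $2N$ times (see \cite[Section 3]{gs}, or \cite[Section 2.1]{moriya} for loop spaces). The diagonal copy of $M$ in $U\x U$ has normal bundle $\nu\oplus(TM\oplus\nu)=\nu\oplus V$, where $TM$ is taken in the second factor. One chooses a tubular neighborhood $W$ of it. Over $\overline W$ one identifies $X\x X$ with the pullback of $E\x_ME$, by means of a map
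$$\phi:(X\x X)|_{\overline W}\to E\x_ME$$
which covers the projection to $M$ and is the identity over $M$. The collapse sends $(a,b)$ to the point of $(E\x_ME)^{\nu\oplus V}$ given by $\phi(a,b)$ and the normal coordinates of $(\bar a,\bar b)$. It sends points not over $W$ to the base point.

We choose $W=\{(z,z'):|z'-z|<\delta(z)\}$, with projection $r(z)$ and coordinates $z\in U$ and $(z'-z)/\delta(z)$ in the open unit ball. These induce the above identification of the normal bundle, up to a shear and a positive rescaling, which do not affect homotopy classes.

Now deform a pair $(a,b)$ over $\overline W$ in two steps. First replace $b$ by $b|_{(1-t)\bar b+t\bar a}$. Then move the common base point straight from $\bar a$ to $r(\bar a)$, keeping the $E$-coordinates in $X=r^*E$ fixed. This deformation stays over $\overline W$, preserves the projection to $M$, and ends over $M$, where $\phi$ is the identity. Composing it with $\phi$ gives a homotopy over $M$ from $\phi(a,b)$ to the image of $(a,b|_{\bar a})$ in $E\x_ME$. Inserting this in the formula for the collapse, with the normal coordinates unchanged, deforms $m\circ\tau$ to $\mu_0$. The argument is the same with $E'$ as second factor.
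\end{proof}

In particular, for $E=M$ we obtain the usual product on $M^{-TM}$. A product has at most one unit, so our units also agree with those of \cite{gs}. This completes the proof of Theorem \ref{main}.

\medskip
\emph{Remark.} If the monoid axioms hold only up to fiberwise homotopy, as for concatenation of loops, one inserts those homotopies in (\ref{assoc}) and at the equation $a\cdot s(\bar a)=a$ and its mirror image. If $m$ is commutative then so is $E^{-TM}$, since exchanging $a$ and $b$ in $\mu_{1/2}$ only negates the sphere coordinate.

\section{Little cubes}\label{sec:cubes}

Let $O$ be a topological operad with $O(0)$ a point, for example the little $n$-cubes operad. A bundle $E\to M$ is a fiberwise $O$-algebra if it has maps
$$\theta:O(k)\x E\x_M\dots\x_ME\to E$$
over $M$ which make each fiber an $O$-algebra. For $k=0$ this gives a section $s$.

\begin{thm}[Gruher-Salvatore]\label{en}
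Let $E$ be a fiberwise $O$-algebra over a closed smooth manifold, and let $R=E^{-TM}$. There are $\Sigma_k$-invariant maps $\Theta_k:O(k)_+\sm R^{\sm k}\to R$ for $k\ge0$, such that $1\in O(1)$ acts as the identity and operad composition is respected up to homotopy.
\end{thm}

For the little $n$-cubes this says that $R$ is an $E_n$-ring spectrum in the sense of \cite[Section 5]{gs}. We make no claim about higher coherence.

\begin{proof}
For $k\ge1$ let $V_k$ be the quotient of $V^k$ by the diagonal, with the norm $\|[w_1,\dots,w_k]\|=\max|w_i-w_j|$, and let $S_k=V_k/\{\|w\|\ge1\}$. For $t$ in the simplex $\Delta^{k-1}$ put $z=\sum t_i\bar a_i$, and define $\mu^k_t:O(k)_+\sm T^{\sm k}\to S_k\sm T$ by
$$\mu^k_t(c;a_1,\dots,a_k)=\frac{[\bar a_1,\dots,\bar a_k]}{\delta(z)}\sm\theta(c;a_1|_z,\dots,a_k|_z)$$
if $\|[\bar a_1,\dots,\bar a_k]\|<\delta(z)$, and by the base point otherwise. The proof of Lemma \ref{family} applies with the convex hull of the $\bar a_i$ in place of the segment. So these maps are continuous and all homotopic.

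When $t$ is the barycenter, $\mu^k_t$ is $\Sigma_k$-equivariant. Desuspending it by the representation $V^k\cong V\oplus V_k$ defines $\Theta_k$. To do this strictly equivariantly, take $R$ to be the free orthogonal spectrum $F_VT$ \cite{mmss}, so that $R^{\sm k}=F_{V^k}(T^{\sm k})$, and compose with the canonical map $F_{V\oplus V_k}(S_k\sm T)\to F_VT$. Let $\Theta_0$ be the desuspension of $\eta$. Since $\mu^1(c;a)=\theta(c;a)$, the element $1\in O(1)$ acts as the identity.

Operad composition is generated by the partial compositions $c\circ_ic'$, with $c\in O(k)$ and $c'\in O(l)$. Suppose first that $l\ge1$. Evaluate $c'$ on $b_1,\dots,b_l$ using the first vertex of $\Delta^{l-1}$, and then evaluate $c$ using the $i$th vertex of $\Delta^{k-1}$. Both operations take place over $z=\bar b_1$, and the result is
$$\frac{[\bar a_1,\dots,z,\dots,\bar a_k]}{\delta(z)}\sm\frac{[\bar b_1,\dots,\bar b_l]}{\delta(z)}\sm
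\theta\bigl(c;a_1|_z,\dots,\theta(c';b_1|_z,\dots,b_l|_z),\dots,a_k|_z\bigr).$$
The two brackets define a complex linear isomorphism $V_{k+l-1}\to V_k\oplus V_l$, neither of whose components increases norms. Its inverse therefore induces a map $q:S_k\sm S_l\to S_{k+l-1}$ of degree one. Applying $q$ to the displayed expression gives exactly $\mu^{k+l-1}(c\circ_ic';-)$ at the vertex corresponding to $b_1$. All our identifications of spheres come from complex linear maps and radial rescalings, so no signs arise on desuspending.

Now let $l=0$, so that the $i$th input is $\eta(v)$. If $k=1$, then $\theta(c;s(v))=s(v)$ is the required identity. If $k\ge2$, use a vertex $j\ne i$, so that $z=\bar a_j$. Splitting off $v-z$ gives as before a degree one map $q:S\sm S_{k-1}\to S_k$. The first unit homotopy of Section \ref{sec:ring} replaces $s(v)|_z$ by $s(z)$, and so deforms our map to $q\sm1$ applied to
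$$\frac{v-z}{\delta(z)}\sm\mu^{k-1}(c\circ_ic';a_1,\dots,\widehat{a_i},\dots,a_k).$$
The homotopy (\ref{unit}) then replaces the first coordinate by $v$, as required.
\end{proof}

\emph{Remark.} The maps $\Theta_k$ are those of \cite{gs}, namely the collapse onto the thin diagonal followed by $\theta$. To see this, repeat the proof of Proposition \ref{pt} with the tube $\|[z_1,\dots,z_k]\|<\delta(z)$, where $z$ is the barycenter, and move all the points to $z$. Taking the last input from a second bundle gives the corresponding theorem for modules over a fiberwise $O$-algebra.

\end{document}
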